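\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Two-Branch Bistability of Ultrastrongly Coupled Exciton--Photon Microcavities without the Rotating-Wave Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the semiclassical bistability of a driven exciton--photon microcavity with Kerr nonlinearity, keeping both polariton branches and every counter-rotating term of the Hamiltonian. Up to an explicit amplitude, the periodic steady states obey one exact scalar input--output relation. Under explicit conditions on the spectrum, we prove that this relation has at most two turning points, bound both switching intensities from above and below in closed form, and show that the sign of the slope decides stability, also for unequal linewidths. For the drive and reference parameters of the recent lower-polariton theory of Aljasmi, Sati, and Eleuch, the bounds fix both switching intensities to within 5\%, and both are more than twice the single-mode values. We also show that the slope rule fails when twice the drive frequency approaches the sum of the polariton frequencies, however well the branches are separated.
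\end{abstract}

\section{Introduction}

Excitons confined in an optical microcavity hybridize with light and pass their interactions on to the resulting polaritons \cite{carusotto}. Under coherent pumping these interactions produce optical bistability \cite{baas}, the basis of polariton switches and memories. In organic cavities and several other platforms the coupling \(g\) is now a sizeable fraction of the bare frequencies \cite{kena,kockum}. In this ultrastrong-coupling regime the rotating-wave approximation (RWA) cannot be applied to the light--matter interaction \cite{ciuti}.

Aljasmi, Sati, and Eleuch \cite{ASE} recently extended the theory of bistability to this regime. They diagonalize the quadratic Hamiltonian exactly, discard the upper polariton, and apply an RWA in the polariton basis. The outcome is a single Kerr oscillator with renormalized parameters, which is bistable for \(\tilde\Delta_1<-\sqrt3\kappa_1/2\) and whose branches of positive slope are stable. The errors of the two truncations are not bounded, and the regime in which both branches participate is left open.

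Several parts of this problem have known counterparts. Within the RWA, a Kerr mode coupled to a linear mode obeys a cubic steady-state equation \cite{nair}, and coupled polariton modes can become parametrically unstable \cite{sarchi,leblanc}. The loss of accuracy of the RWA at large detuning is discussed in Ref.~\cite{kosata}. Single-harmonic criteria for jumps are classical in control theory \cite{fukuma}, as are contraction estimates for the omitted harmonics \cite{urabe,bergen}. Recent work bounds the errors of individual numerically computed orbits and of their stability analysis \cite{woiwode,bayer}. For a single Duffing oscillator, stability can be related to the index of the periodic solution \cite{ortega,chen}. That argument uses the fact that a damped planar system cannot have a growing complex pair of Floquet multipliers, which is no longer true with two branches.

In this work we remove both truncations of Ref.~\cite{ASE}, retaining only its Lindblad description of losses and its mean-field factorization. We count the turning points of the exact response and bound the switching intensities. We then prove the stability of entire branches, up to the turning points, by confining one pair of Floquet multipliers to a region that forces the other pair to behave as in a damped planar system. Finally, we evaluate the results at the parameters of Ref.~\cite{ASE} and locate a resonance at which its stability rule fails.

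\section{Two-branch cavity-exciton model}

We set \(\hbar=1\) and use the Hamiltonian of Ref.~\cite{ASE},
\begin{equation}
\begin{aligned}
\hat H={}&\omega_c\hat a^\dagger\hat a+\omega_x\hat b^\dagger\hat b
+g(\hat a+\hat a^\dagger)(\hat b+\hat b^\dagger)+D(\hat a+\hat a^\dagger)^2\\
&+\frac{J_b\omega_c}{6}(\hat b+\hat b^\dagger)^4
+F_0\big(\hat a\,e^{i\varsigma\omega_dt}+\hat a^\dagger e^{-i\varsigma\omega_dt}\big),
\end{aligned}
\end{equation}
with \(g,J_b>0\) and \(D=g^2/\omega_x\). The drive of Ref.~\cite{ASE} has \(\varsigma=-1\), while \(\varsigma=+1\) is the usual co-rotating drive. We treat both.

The polaritons \(\hat P_n\) have squared frequencies \(\omega_n^2\) equal to the eigenvalues of
\begin{equation}
K=\begin{pmatrix}\tilde\omega_c^2&2g\sqrt{\omega_c\omega_x}\\ 2g\sqrt{\omega_c\omega_x}&\omega_x^2\end{pmatrix},
\qquad \tilde\omega_c^2=\omega_c^2+4D\omega_c ,
\end{equation}
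so that \(0<\omega_1<\tilde\omega_c<\omega_2\). The normalized eigenvectors are \((O_n,\sqrt{c_n})\), where
\begin{equation}
c_1=\frac{\tilde\omega_c^2-\omega_1^2}{\omega_2^2-\omega_1^2},\qquad c_2=1-c_1,\qquad O_1=-\sqrt{c_2},\qquad O_2=\sqrt{c_1}.
\end{equation}
With \(\hat X_n=(\hat P_n+\hat P_n^\dagger)/\sqrt{2\omega_n}\), the Kerr term is \(\beta\hat Y^4/4\), where
\begin{equation}
\hat Y=\frac{\hat b+\hat b^\dagger}{\sqrt{2\omega_x}}=\sum_n\sqrt{c_n}\,\hat X_n,
\qquad \beta=\tfrac83J_b\omega_c\omega_x^2 .
\end{equation}
It contains all self-Kerr, cross-Kerr, and inter-branch conversion terms.

Losses are described by \(\dot{\hat\rho}=-i[\hat H,\hat\rho]+\sum_n\kappa_n\mathcal D[\hat P_n]\hat\rho\), where \(\mathcal D\) is the Lindblad dissipator and the rates \(\kappa_1,\kappa_2>0\) are arbitrary. As in Ref.~\cite{ASE}, we factorize normally ordered polariton moments. This gives \(\beta\langle\hat Y^3\rangle\to s_0Y+\beta Y^3\), with \(Y=\langle\hat Y\rangle\) and
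\begin{equation}
s_0=3\beta(\alpha_1+\alpha_2),\qquad \alpha_n=\frac{c_n}{2\omega_n}.
\end{equation}
No further approximation is made. Eliminating the momenta, we find for \(X_n=\langle\hat X_n\rangle\)
\begin{equation}
\big[(\partial_t+\kappa_n/2)^2+\omega_n^2\big]X_n=f_ne^{-i\omega_dt}+f_n^*e^{i\omega_dt}-\sqrt{c_n}\,(s_0Y+\beta Y^3),
\end{equation}
where \(f_n=-F_0O_n(\omega_c+\varsigma z_n)/\sqrt{2\omega_c}\) and \(z_n=\omega_d+i\kappa_n/2\).

We introduce the exciton susceptibility
\begin{equation}
\chi(\nu)=\sum_n\frac{c_n}{d_n(\nu)},\qquad d_n(\nu)=\omega_n^2-(\nu+i\kappa_n/2)^2,
\end{equation}
and the effective drive amplitude
\begin{equation}
h=\frac{F_0\sqrt{c_1c_2}}{\sqrt{2\omega_c}\,\chi(\omega_d)}
\left[\frac{\omega_c+\varsigma z_1}{d_1(\omega_d)}-\frac{\omega_c+\varsigma z_2}{d_2(\omega_d)}\right].
\label{eq:h}
\end{equation}
The shift \(q_n=X_n-2\re[(f_n-\sqrt{c_n}h)e^{-i\omega_dt}/d_n(\omega_d)]\) leaves \(Y=\sum_n\sqrt{c_n}\,q_n\) unchanged and yields
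\begin{equation}
\big[(\partial_t+\kappa_n/2)^2+\omega_n^2\big]q_n=\sqrt{c_n}\,\big(he^{-i\omega_dt}+h^*e^{i\omega_dt}-s_0Y-\beta Y^3\big).
\label{eq:eom}
\end{equation}
The phase of \(h\) only fixes the origin of time.

\subsection*{Elimination of the higher harmonics}

Let \(T=\pi/\omega_d\). By a steady state we mean a solution that shares the symmetry of the drive, \(q_n(t+T)=-q_n(t)\). Then \(Y=\sum_{k\,\mathrm{odd}}Y_ke^{-ik\omega_dt}\), and Eq.~\eqref{eq:eom} is equivalent to
\begin{equation}
Y_k=G_k\big[h\delta_{k1}-\beta(Y^3)_k\big],\qquad
G_k=\frac{\chi(k\omega_d)}{1+s_0\chi(k\omega_d)},\qquad k=1,3,5,\dots
\end{equation}
Since \(\im\chi(\nu)>0\) for \(\nu>0\), each \(G_k\) is finite and \(\im G_k>0\). We define
\begin{equation}
Z=\frac1{G_1}=-\Delta-i\gamma,\qquad
\bar G=\sup_{k=3,5,\dots}|G_k|,\qquad
L=\sup_{k=3,5,\dots}k\im G_k .
\end{equation}
Here \(\Delta\) and \(\gamma>0\) act as detuning and linewidth, while \(\bar G\) and \(L\) measure the response and absorption at the harmonics.

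We use \(u=3\beta|Y_1|^2\) as the output variable and write \(Y=|Y_1|\,[2\cos\theta+v(\theta)]\), with \(\theta=\omega_dt-\arg Y_1\). The harmonics \(|k|\ge3\) satisfy
\begin{equation}
v=-\frac u3\,\mathsf G\,(2\cos\theta+v)^3,
\label{eq:v}
\end{equation}
where \(\mathsf G\) removes the harmonics \(k=\pm1\) and multiplies the others by \(G_k\), with \(G_{-k}=G_k^*\). In Appendix~\ref{app:A} we show that the power-series solution of Eq.~\eqref{eq:v} converges for
\begin{equation}
u\le u_{\max}=\frac1{10\bar G},
\end{equation}
that it obeys \(3\beta Y^2\le4.5u\), and that it is the only solution with \(3\beta\bar G\max_tY^2<1\). All counts of steady states below refer to this amplitude range.

The remaining equation, \(k=1\), reads \(h=Y_1[Z+N(u)]\), where
\begin{equation}
N(u)=\frac u3\big[(2\cos\theta+v)^3\big]_1=u-\tfrac13G_3u^2+\dots
\end{equation}
The steady states are therefore in one-to-one correspondence with the roots of the exact input--output relation
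\begin{equation}
3\beta|h|^2=I(u)\equiv u\,|Z+N(u)|^2 .
\label{eq:io}
\end{equation}

\section{Stability Analysis}

\subsection*{Turning points and switching intensities}

Replacing \(N(u)\) by \(u\) gives the familiar single-harmonic cubic \(I_0(u)=u[(u-\Delta)^2+\gamma^2]\). For \(\Delta>\sqrt3\gamma\) its local maximum and minimum are
\begin{equation}
I^{(0)}_{\uparrow,\downarrow}=\frac2{27}\Big[\Delta(\Delta^2+9\gamma^2)\pm(\Delta^2-3\gamma^2)^{3/2}\Big].
\label{eq:I0}
\end{equation}
The difference between this cubic and the exact response is controlled by
\begin{equation}
\varepsilon=\bar G|Z|,\qquad \ell=0.4\,L|Z|^2/\gamma .
\end{equation}
Suppose that \(\varepsilon\le1/19\). In Appendix~\ref{app:A} we prove the following statements on \(0\le u\le u_{\max}\).
\begin{enumerate}
\item[(i)] \(I(u)\) has at most two turning points.
\item[(ii)] If \(\Delta/|Z|\le\sqrt3/2-3\varepsilon\), then \(I'(u)>0\) throughout. The same holds for any \(\varepsilon\) if \(\Delta\le0\).
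\item[(iii)] If \(\Delta/|Z|\ge\sqrt3/2+2\varepsilon\), the curve is S-shaped, with exactly two turning points. The intensities at these points obey
\begin{equation}
1-\varepsilon\;\le\;\frac{I_\uparrow}{I^{(0)}_\uparrow},\ \frac{I_\downarrow}{I^{(0)}_\downarrow}\;\le\;(1+\varepsilon)(1+\ell)^2 .
\label{eq:bounds}
\end{equation}
\end{enumerate}
The hypothesis does not require small \(g\) or well-separated branches. Away from resonances of the harmonics, \(L\) and \(\gamma\) both scale with the decay rates, so the relative error in Eq.~\eqref{eq:bounds} stays bounded as the quality factor grows.

To recover Ref.~\cite{ASE}, we keep only the resonant pole, \(\chi\simeq\alpha_1/(\omega_1-\omega_d-i\kappa_1/2)\). With its interaction constant \(U_{\mathrm{LP}}=3\beta\alpha_1^2/2\) and detuning \(\tilde\Delta_1=\omega_1-\omega_d+2U_{\mathrm{LP}}\), this gives
\begin{equation}
\alpha_1Z\simeq\tilde\Delta_1+3\beta\alpha_1\alpha_2-i\kappa_1/2 .
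\end{equation}
The condition \(\Delta>\sqrt3\gamma\) then becomes the single-mode criterion, apart from the shift \(3\beta\alpha_1\alpha_2\) due to vacuum fluctuations of the upper polariton.

Far from this pole the two descriptions differ qualitatively. For weak damping,
\begin{equation}
\Delta\to-\frac{(\Omega_1^2-\omega_d^2)(\Omega_2^2-\omega_d^2)}{\tilde\omega_c^2-\omega_d^2},
\end{equation}
where \(\Omega_n^2\) are the eigenvalues of \(K+\operatorname{diag}(0,s_0)\). By (ii), turning points can occur only for \(\Omega_1<\omega_d<\tilde\omega_c\) or \(\omega_d>\Omega_2\). Between these two windows the response is single-valued on our amplitude range, although the single-mode criterion is met once \(\tilde\Delta_1<0\).

\subsection*{Stability of the branches}

Small fluctuations around a steady state satisfy
\begin{equation}
\big[(\partial_t+\kappa_n/2)^2+\omega_n^2\big]\delta q_n=-\sqrt{c_n}\,V(t)\,\delta Y,\qquad V=s_0+3\beta Y^2 .
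\label{eq:lin}
\end{equation}
The function \(V\) has period \(T\), and \(0\le V\le\bar V\) for any constant
\begin{equation}
\bar V\ge s_0+4.5u .
\label{eq:Vbar}
\end{equation}
Let \(\mathbf M\) be the real \(4\times4\) evolution matrix of Eq.~\eqref{eq:lin} over the time \(T\), and let \(p(\mu)=\det(\mu-\mathbf M)\). The state is asymptotically stable if all roots of \(p\), the Floquet multipliers, lie inside the unit circle. It is unstable if one lies outside. Appendix~\ref{app:B} establishes, for all \(u\le u_{\max}\), the identity
\begin{equation}
\operatorname{sgn}p(-1)=\operatorname{sgn}I'(u).
\label{eq:slope}
\end{equation}
A state of negative slope thus has a real multiplier below \(-1\) and is always unstable.

For positive slope we must also exclude oscillatory instabilities. Choose one branch \(s\), normally the one farther from the drive, and numbers \(0<\nu_-<\omega_s<\nu_+\) such that the open interval \((\nu_-,\nu_+)\) contains no multiple of \(\omega_d\). Let \(\kappa_+\) and \(\kappa_-\) be the larger and smaller decay rate, and define
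\begin{equation}
S(\nu)=\sum_n\frac{c_n\phi_n(\nu)}{\nu^2-\omega_n^2},\qquad
W(\nu)=\sum_n\frac{c_nr_n|\nu|}{(\nu^2-\omega_n^2)^2},\qquad
r_n=c_n+(1-c_n)\frac{\kappa_+}{\kappa_-}.
\end{equation}
Here \(\phi_n=1\) for \(|\nu|>\omega_n\), \(\phi_n=\{1+\kappa_+^2/[4(\omega_n-|\nu|)^2]\}^{-1}\) for \(|\nu|<\omega_n\), and \(S(\pm\omega_n)=+\infty\). We require
\begin{subequations}\label{eq:cond}
\begin{align}
\bar VS(\nu)&<1&&\text{for }\nu\in\{0,\nu_-,\nu_+\}+2j\omega_d,\quad j\in\mathbb Z,\label{eq:condA}\\
\bar VS(\nu)+\frac{\bar V^2}{4\nu_-}W(\nu)&<1&&\text{for }\nu\in[\nu_-,\nu_+]+2j\omega_d,\quad j=-1,-2,\dots\label{eq:condB}
\end{align}
\end{subequations}
These conditions involve only the linear spectrum and \(\bar V\). For any \(g\) and any linewidths they can be met with small enough \(\bar V\), provided that none of \(\omega_1\), \(\omega_2\), \(2\omega_s\), \(\omega_2\pm\omega_1\) is a multiple of \(2\omega_d\).

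In Appendix~\ref{app:B} we show that Eqs.~\eqref{eq:cond} imply
\begin{equation}
p(1)>0,\qquad\text{and there is a nonreal multiplier }\mu_s\text{ with }e^{-\bar\kappa T}<|\mu_s|<1,
\label{eq:loc}
\end{equation}
where \(\bar\kappa=(\kappa_1+\kappa_2)/2\). We can then factorize
\begin{equation}
p(\mu)=(\mu-\mu_s)(\mu-\mu_s^*)(\mu^2-b_1\mu+b_0)
\end{equation}
with real \(b_0,b_1\). Liouville's formula gives \(\det\mathbf M=e^{-2\bar\kappa T}\), so the lower bound on \(|\mu_s|\) forces \(0<b_0<1\). The roots of such a quadratic lie inside the unit circle exactly when it is positive at \(\mu=\pm1\), that is, when \(p(\pm1)>0\). Combining this with Eq.~\eqref{eq:slope}, we obtain the stability result.
\begin{enumerate}
\item[(iv)] Under Eqs.~\eqref{eq:Vbar} and \eqref{eq:cond}, a steady state is asymptotically stable if \(I'(u)>0\) and unstable if \(I'(u)<0\).
\end{enumerate}

For equal linewidths a simpler condition suffices. Let \(\bar\omega_n^2\) be the eigenvalues of \(K+\operatorname{diag}(0,\bar V)\), and let \(\mathcal B_n=[\omega_n,\bar\omega_n]\). Equation~\eqref{eq:loc}, and hence the conclusion of (iv), holds for \(\kappa_1=\kappa_2\) whenever
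\begin{equation}
\mathcal B_1,\quad\mathcal B_2,\quad2\mathcal B_s,\quad\mathcal B_2\pm\mathcal B_1
\qquad\text{contain no multiple of }2\omega_d .
\label{eq:bands}
\end{equation}
In particular, it holds if
\begin{equation}
\bar\omega_2<2\omega_d<\omega_1+\omega_2\quad(s=2)
\qquad\text{or}\qquad
\bar\omega_1+\bar\omega_2<2\omega_d\quad(s=1).
\label{eq:simple}
\end{equation}
The first alternative limits the Kerr shift only by an optical frequency. It therefore includes the regime left open in Ref.~\cite{ASE}, where this shift is comparable to \(\omega_2-\omega_1\) or larger.

\subsection*{Instability at the sum resonance}

The bound \(2\omega_d<\omega_1+\omega_2\) in Eq.~\eqref{eq:simple} cannot be raised. The obstruction is pair scattering into two different modes, a mechanism known within the RWA \cite{sarchi,leblanc}. Fix \(\omega_n\) and \(c_n\), and let \(\kappa_1\), \(\kappa_2\), \(s_0\), \(u\), and \(\delta=2\omega_d-\omega_1-\omega_2\) all be proportional to a small parameter \(\zeta\). Then \(\bar G\) and \(1/|Z|\) remain bounded, so \(I'(u)>0\). With a suitable time origin, \(V=V_0+2u\cos2\omega_dt+O(\zeta^2)\), where \(V_0=s_0+2u\).

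In terms of polariton amplitudes, Eq.~\eqref{eq:lin} reads
\begin{equation}
\delta\dot P_n=-(i\omega_n+\kappa_n/2)\,\delta P_n-iV\sum_{n'}\sqrt{\alpha_n\alpha_{n'}}\,(\delta P_{n'}+\delta P_{n'}^*).
\end{equation}
At \(\zeta=0\), \(\mathbf M\) is diagonalizable and has the nonreal double eigenvalue \(e^{-i\omega_2T}=e^{i\omega_1T}\). First-order degenerate perturbation theory amounts to averaging over \(T\) the block that acts on \(\delta P_2e^{i\omega_2t}\) and \(\delta P_1^*e^{-i(2\omega_d-\omega_2)t}\). Up to \(o(\zeta)\), the growth rates are thus the real parts of the eigenvalues of
\begin{equation}
\begin{pmatrix}-\kappa_2/2-i\alpha_2V_0&-i\sqrt{\alpha_1\alpha_2}\,u\\ i\sqrt{\alpha_1\alpha_2}\,u&-\kappa_1/2+i(\alpha_1V_0-\delta)\end{pmatrix}.
\end{equation}
With \(\delta'=\delta-(\alpha_1+\alpha_2)V_0\), the larger rate is \(-\bar\kappa/2+\re\{\alpha_1\alpha_2u^2+[(\kappa_2-\kappa_1)/4-i\delta'/2]^2\}^{1/2}\). It is positive exactly when
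\begin{equation}
\alpha_1\alpha_2u^2>\kappa_1\kappa_2\left[\frac14+\frac{\delta'^2}{(\kappa_1+\kappa_2)^2}\right].
\label{eq:sum}
\end{equation}
Any scaling that satisfies Eq.~\eqref{eq:sum}, for instance \(\delta'=0\) with weak damping, gives an unstable state of positive slope for all small \(\zeta\). This happens at Kerr shifts arbitrarily small compared with the branch splitting.

\subsection*{Comparison with the lower-polariton model}

We take the reference parameters of Fig.~2 of Ref.~\cite{ASE}: \(\omega_x=1\), \(\omega_c=1.4\), \(\omega_d=1.1\), \(g=0.2\), \(J_b=0.02\), and \(\kappa_0=0.1\). We apply its rate formula \(\kappa_n=\kappa_0/[1+(\omega_x/\omega_n)^2]\) to both branches. Direct substitution gives
\begin{equation}
\begin{gathered}
\omega_1^2=0.83407,\quad\omega_2^2=2.34993,\quad c_1=0.89054,\quad\kappa_1=0.04548,\quad\kappa_2=0.07015,\\
s_0=0.11721,\quad\chi(\omega_d)=-2.2353+0.3170i,\quad\Delta=0.3213,\quad\gamma=0.0622 .
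\end{gathered}
\end{equation}
From \(|d_n(\nu)|\ge|\nu^2-\omega_n^2|\) we find \(\bar G\le0.103\) and \(L\le0.0052\), so \(\varepsilon\le0.034\) and \(\ell\le0.004\). Since \(\Delta/|Z|=0.98\), statement (iii) applies, with \(I^{(0)}_\uparrow=5.342\times10^{-3}\) and \(I^{(0)}_\downarrow=1.231\times10^{-3}\). The ratios in Eq.~\eqref{eq:bounds} lie between \(0.966\) and \(1.043\).

To check Eqs.~\eqref{eq:cond}, we choose \(s=2\), \(\nu_-=\tilde\omega_c=1.478\), \(\nu_+=2\omega_d\), and \(\bar V=2.3\). The frequencies to be tested fall into three groups.
\begin{itemize}
\item For \(|\nu|\le2\omega_d-\tilde\omega_c=0.722\), the \(n\)th term on the left of Eq.~\eqref{eq:condB} has the sign of \(\bar Vr_n|\nu|/[4\nu_-(\omega_n^2-\nu^2)]-\phi_n\). This expression increases with \(|\nu|\). At the endpoint it equals \(0.952-0.967\) for \(n=1\) and \(0.228-0.998\) for \(n=2\), so both terms are negative.
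\item At \(\nu=\tilde\omega_c\) only Eq.~\eqref{eq:condA} is needed, and \(\bar VS=0.44\).
\item For \(|\nu|\ge2\omega_d\), the left side of Eq.~\eqref{eq:condB} decreases with \(|\nu|\) from the value \(0.78\).
\end{itemize}
Statement (iv) therefore holds for all \(u\le0.48\). Equation~\eqref{eq:R} gives \(I(0.48)>0.0114>2I_\uparrow\). Thus the whole lower branch is stable, and the upper branch is stable from its turning point up to at least twice the upper switching intensity.

Equation~\eqref{eq:h} gives \(I/F_0^2=1.706\times10^{-3}\) for \(\varsigma=-1\) and \(I/F_0^2=0.1172\) for \(\varsigma=+1\). Table~\ref{tab} compares the resulting thresholds with the turning points of the single-mode relation \cite{ASE}
\begin{equation}
|\mathcal F_1|^2=n_1\big[(\tilde\Delta_1+2U_{\mathrm{LP}}n_1)^2+\kappa_1^2/4\big],\qquad
|\mathcal F_1|^2=F_0^2\,\frac{c_2(\omega_c+\varsigma\omega_1)^2}{4\omega_c\omega_1},
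\end{equation}
where \(n_1\) is the lower-polariton population, \(U_{\mathrm{LP}}=0.02662\), and \(\tilde\Delta_1=-0.1335\). For the drive of Ref.~\cite{ASE}, both true thresholds exceed twice the single-mode values. For the co-rotating drive, the single-mode model overestimates the upper threshold by at least 29\%.

\begin{table}[t]
\centering
\begin{tabular}{llccc}
\hline
Drive&Threshold&Lower-polariton model&Eq.~\eqref{eq:I0}&Full model, Eq.~\eqref{eq:bounds}\\
\hline
\(\varsigma=-1\)&upper&1.39&3.13&\([3.02,\ 3.27]\)\\
&lower&0.254&0.722&\([0.69,\ 0.76]\)\\
\(\varsigma=+1\)&upper&0.0616&0.0456&\([0.0440,\ 0.0476]\)\\
&lower&0.0112&0.0105&\([0.0101,\ 0.0110]\)\\
\hline
\end{tabular}
\caption{Switching values of \(F_0^2/\omega_x^2\) for \(\omega_c=1.4\), \(\omega_x=1\), \(\omega_d=1.1\), \(g=0.2\), \(J_b=0.02\), and \(\kappa_0=0.1\). The intervals in the last column contain the exact thresholds of Eq.~\eqref{eq:eom}.}
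\label{tab}
\end{table}

\section{Conclusions}

We have established bistability for the full time-dependent mean-field equations of the Hopfield--Rabi--Kerr model, with both polariton branches and all harmonics. The steady states follow from Eq.~\eqref{eq:io}, the switching intensities are bounded by Eq.~\eqref{eq:bounds}, and the slope decides stability under Eqs.~\eqref{eq:cond} or \eqref{eq:bands}.

For device design, the cubic built on the two-branch susceptibility is as easy to use as the single-mode formula, and its error is known. The drive frequency should also be kept away from \((\omega_1+\omega_2)/2\), where a state of positive slope can become unstable. Statements (i)--(iv) use only the form of Eq.~\eqref{eq:eom}. They therefore carry over, with the appropriate \(c_n\) and \(h\), to models in which the anharmonicity acts on the dipole-gauge polarization (see Ref.~\cite{garziano} for the gauges of the Hopfield model).

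Our stability conditions are sufficient, and stability is meant locally. We do not exclude subharmonic or aperiodic attractors, or further states of larger amplitude. Noise-induced switching and phase-space filling lie outside the model and are natural subjects for further work.

\section{Availability of Data}
No experiments or simulations were performed. All quoted numbers are evaluations of the displayed formulas.

\appendix

\section{Bounds on the input--output relation}\label{app:A}

\paragraph{Convergence.}
Let \(\|\cdot\|\) denote the sum of the moduli of the Fourier coefficients. This norm is submultiplicative and bounds the maximum. Inserting \(v=\sum_{j\ge1}u^jv^{(j)}\) into Eq.~\eqref{eq:v} determines real trigonometric polynomials \(v^{(j)}\) recursively. Since \(\|2\cos\theta\|=2\) and \(\|\mathsf G(2\cos\theta)^3\|\le2\bar G\), induction gives \(\|v^{(j)}\|\le\bar G^j\rho_j\), where \(\rho(m)=\sum_{j\ge1}\rho_jm^j\) solves
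\begin{equation}
\rho=\frac m3\,(2+12\rho+6\rho^2+\rho^3).
\label{eq:maj}
\end{equation}
Iteration from \(\rho=0\) produces polynomials in \(m\) whose nonnegative coefficients increase to the \(\rho_j\). At \(m=1/10\) the right side maps \([0,0.116]\) into \([0,0.1159]\). The series therefore converges slightly beyond \(m=1/10\), and \(\rho(1/10)\le0.116\). Setting \(m=\bar G|u|\), we obtain convergence for complex \(|u|\le u_{\max}\). For real \(u\) we also obtain \(3\beta Y^2\le(2.116)^2u\le4.5u\).

\paragraph{Uniqueness.}
Two solutions \(Y,\tilde Y\) of the equations for \(|k|\ge3\) with the same \(Y_1\) satisfy
\begin{equation}
Y-\tilde Y=-\beta\,\mathsf G\big[(Y^2+Y\tilde Y+\tilde Y^2)(Y-\tilde Y)\big].
\end{equation}
If both obey \(3\beta\bar G\max Y^2<1\), the right side is a strict contraction in the mean-square norm, so \(Y=\tilde Y\).

\paragraph{Remainder.}
Expanding the cube gives \(N=u+R\), with \(R=u\,[v_3+(2v^2\cos\theta)_1+(v^3)_1/3]\). A nonconstant Fourier coefficient of a real function is at most half its norm. Hence the series of \(R/u\) is majorized by \(\psi=\rho/2+\rho^2+\rho^3/6\). Differentiating Eq.~\eqref{eq:maj} gives \(m\rho'=\rho/[1-m(2+\rho)^2]\). At \(m=1/10\) we find \(m\rho'\le0.2101\), \(\psi\le0.07172\), and \(m\psi'\le0.15521\). Since \(\psi/m\) and \(\psi'\) increase with \(m\),
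\begin{equation}
|R|\le0.72\,m|u|,\qquad|R'|\le2.27\,m\qquad(m\le1/10).
\label{eq:R}
\end{equation}
We continue \(I\) analytically as \(u(Z+u+R)(Z^*+u+\tilde R)\), with \(\tilde R(u)=R(u^*)^*\). Then \(I-I_0=u[(Z+u)\tilde R+(Z^*+u)R+R\tilde R]\). The product rule, Eq.~\eqref{eq:R}, and \(m|Z|=\varepsilon|u|\) yield
\begin{equation}
|I'-I_0'|\le|u|^2\,(5.98\,\varepsilon+7.42\,m+3.79\,m^2)\le|u|^2\,(6\varepsilon+7.8\,m).
\label{eq:E}
\end{equation}

\paragraph{Turning points.}
The roots \(x_\pm\) of \(I_0'=3u^2-4\Delta u+|Z|^2\) satisfy \(|x_+x_-|=|Z|^2/3\) and \(|x_+|+|x_-|\le4|Z|/3\). For \(\varepsilon\le1/19\) both lie inside the circle \(|u|=u_{\max}\). On this circle,
\begin{equation}
|I_0'|\ge|u|^2(1-10\varepsilon)(3-10\varepsilon)\ge1.17|u|^2,
\end{equation}
whereas Eq.~\eqref{eq:E} gives \(|I'-I_0'|\le1.1|u|^2\) on the whole disk. By Rouch\'e's theorem \(I'\) has exactly two complex zeros in the disk, counted with multiplicity. This proves (i). We also have \(I'(0)>0\) and \(I'(u_{\max})>0\).

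For (ii), assume \(\Delta/|Z|\le\sqrt3/2-3\varepsilon\) and \(I'(u)\le0\) at some \(u>0\). Then \(1.9u^2-2\sqrt3|Z|u+|Z|^2\le0\), which forces \(u<1.5|Z|\) and \(m<1.5\varepsilon\). Using Eq.~\eqref{eq:E} again,
\begin{equation}
I'\ge(3-18\varepsilon)u^2-4\Delta u+|Z|^2\ge2u|Z|\big(\sqrt{3-18\varepsilon}-\sqrt3+6\varepsilon\big).
\end{equation}
The last expression is positive for \(0<\varepsilon\le1/19\), a contradiction. If \(\Delta\le0\), then for any \(\varepsilon\) Eq.~\eqref{eq:E} gives \(I'\ge2.22u^2-0.6|Z|u+|Z|^2>0\).

For (iii), set \(u_0=|Z|/\sqrt3\). The hypothesis implies, for \(\lambda>0\),
\begin{equation}
I_0'(\lambda u_0)\le u_0^2\big[3(\lambda-1)^2-8\sqrt3\,\varepsilon\lambda\big].
\label{eq:u0}
\end{equation}
Thus \(I_0'(u_0)\le-13.8\,\varepsilon u_0^2\), while the error in Eq.~\eqref{eq:E} is at most \(10.6\,\varepsilon u_0^2\). Hence \(I'(u_0)<0\), and \(I'\) has one simple zero on each side of \(u_0\). It follows that \(I_\uparrow=\max_{[0,u_0]}I\) and \(I_\downarrow=\min_{[u_0,u_{\max}]}I\).

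\paragraph{Switching intensities.}
Let \(y=2\cos\theta+v\) and \(w=y^3\). The average of \(w\,\partial_\theta y\) vanishes, so \(\sum_{k>0}k\im(y_k^*w_k)=0\). With \(y_1=1\) and \(y_k=-uG_kw_k/3\) for \(k\ge3\), this gives the nonlinear loss
\begin{equation}
\gamma_{\mathrm{nl}}\equiv-\im N=\frac{u^2}9\sum_{k\ge3}k\,|w_k|^2\im G_k .
\end{equation}
Since \(\sum_{k\ge3}|w_k|\le(2+12\rho+6\rho^2+\rho^3)/2\le1.74\), we have \(0\le\gamma_{\mathrm{nl}}\le0.337Lu^2\).

By Eq.~\eqref{eq:R}, \(x(u)=\re N(u)\) is increasing and \(|x/u-1|\le0.72m\le0.072\). For \(u\le u_1\equiv|Z|/0.928\) we therefore have \(|x/u-1|\le0.78\varepsilon\) and \(\gamma_{\mathrm{nl}}\le\ell\gamma\). Writing \(I=u[(x-\Delta)^2+(\gamma+\gamma_{\mathrm{nl}})^2]\), we obtain
\begin{equation}
(1-\varepsilon)\,I_0(x(u))\le I(u)\le(1+\varepsilon)(1+\ell)^2\,I_0(x(u)),\qquad u\le u_1 .
\label{eq:sand}
\end{equation}
Equation~\eqref{eq:u0} shows that \(x_-<x(u_0)<x_+\), and \(x(u_1)\ge|Z|\ge x_+\). For \(u>u_1\) we have \(I\ge u\gamma^2\ge I_0(\Delta)\ge I_0(x_+)\). Maximizing Eq.~\eqref{eq:sand} over \([0,u_0]\) and minimizing it over \([u_0,u_1]\) now proves Eq.~\eqref{eq:bounds}.

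\section{Floquet multipliers}\label{app:B}

\paragraph{Slope identity.}
Consider the solution of Eq.~\eqref{eq:eom} with initial data \(\mathbf z\in\mathbb R^4\) and drive \(h\in\mathbb C\). Define a map of six real variables by
\begin{equation}
(\mathbf z,h)\longmapsto\Big(\mathbf z+\mathbf z(T),\ \frac1T\int_0^TYe^{i\omega_dt}dt\Big).
\end{equation}
It sends a steady state to \((0,Y_1)\). Let \(\mathbf J\) be its Jacobian at such a state. The upper-left block of \(\mathbf J\) is \(1+\mathbf M\), with determinant \(p(-1)\).

A null vector of \(\mathbf J\) is an antiperiodic linearized solution with drive \(\delta h\) and \(\delta Y_1=0\). It satisfies \(\delta Y=-\mathsf G(3\beta Y^2\delta Y)\), and \(3\beta\bar GY^2\le0.45\) forces \(\delta Y=0\). The equation for \(k=1\) then gives \(\delta h=0\), and so \(\delta q_n=0\). Thus \(\det\mathbf J\) never vanishes, and it has constant sign on the connected family \(3\beta|Y_1|^2\le u_{\max}\).

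By the inverse function theorem, the lower-right block of \(\mathbf J^{-1}\) is the real Jacobian of \(Y_1\mapsto h=Y_1[Z+N(u)]\). Its determinant is \(|Z+N+uN'|^2-|uN'|^2=I'(u)\). Jacobi's identity for complementary minors gives \(I'(u)=p(-1)/\det\mathbf J\). At \(u=0\), Eq.~\eqref{eq:lin} describes damped oscillators with constant positive stiffness, so \(p(-1)>0\). Since also \(I'(0)>0\), we have \(\det\mathbf J>0\), which proves Eq.~\eqref{eq:slope}.

\paragraph{Exclusion test.}
We use a Floquet version of the circle criterion of control theory \cite{zames}. Call \(V\) admissible if it is continuous, has period \(T\), and obeys \(0\le V\le\bar V\). For real \(\nu,\sigma\), set \(\nu_j=\nu+2j\omega_d\) and \(\chi_j=\chi(\nu_j+i\sigma)\). Suppose that no \(d_n(\nu_j+i\sigma)\) vanishes and that, for some real \(\tau\),
\begin{equation}
1/\bar V+\re\chi_j+\tau\im\chi_j>0\qquad\text{for all }j\in\mathbb Z .
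\label{eq:test}
\end{equation}
Then \(\mu=e^{(\sigma-i\nu)T}\) is not a multiplier for any admissible \(V\).

Indeed, a Floquet solution has \(\delta Y=e^{\sigma t}\xi\) with \(\xi=\sum_j\xi_je^{-i\nu_jt}\). Setting \(\varphi=-V\xi\), Eq.~\eqref{eq:lin} gives \(\xi_j=\chi_j\varphi_j\). By Parseval's identity,
\begin{equation}
\sum_j\chi_j|\varphi_j|^2=-\frac1T\int_0^TV|\xi|^2dt\le-\frac1{\bar V}\sum_j|\varphi_j|^2 ,
\end{equation}
and in particular the left side is real. Summing Eq.~\eqref{eq:test} with weights \(|\varphi_j|^2\) shows that \(\varphi=0\). Since no \(d_n\) vanishes, \(\delta q_n=0\).

\paragraph{Arbitrary linewidths.}
Consider the rectangle \(\nu_-\le\nu\le\nu_+\), \(-\bar\kappa\le\sigma\le0\). With \(\Lambda_n=\sigma+\kappa_n/2\) we have \(|\Lambda_n|\le\kappa_+/2\) and \(d_n=\omega_n^2-(\nu_j+i\Lambda_n)^2\). Factorizing gives \(|d_n|\ge|\nu_j^2-\omega_n^2|\). For \(|\nu_j|<\omega_n\), partial fractions give
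\begin{equation}
\re\frac1{d_n}=\frac1{2\omega_n}\sum_\pm\frac{\omega_n\pm\nu_j}{(\omega_n\pm\nu_j)^2+\Lambda_n^2}\ge\frac{\phi_n(\nu_j)}{\omega_n^2-\nu_j^2}.
\end{equation}
Therefore \(\re\chi_j\ge-S(\nu_j)\) for \(-\bar\kappa\le\sigma\le0\). By Eq.~\eqref{eq:condA}, the test with \(\tau=0\) excludes the sides \(\nu=\nu_\pm\), as well as the point \(\nu=\sigma=0\), which is \(\mu=1\).

On the other two sides, \((2\Lambda_1,2\Lambda_2)\) equals \((\kappa_1,\kappa_2)\) or \((-\kappa_2,-\kappa_1)\). In both cases the \(\Lambda_n\) are nonzero and have a common sign. We give \(\tau\) that sign and the modulus
\begin{equation}
|\tau|=\frac{\bar V}{4\nu_-}\sum_n\frac{c_n}{2|\Lambda_n|}.
\end{equation}
Write \(d_n=a-ib\), with \(b=2\nu_j\Lambda_n\). The \(n\)th term of \(\re\chi_j+\tau\im\chi_j\) is \(c_n(a+\tau b)/(a^2+b^2)\). For \(j\ge0\) we have \(\tau b>0\), and \((a+2\tau b)^2+b^2>0\) shows that this term exceeds \(-c_n/(4\tau b)\). The sum over \(n\) then exceeds \(-\nu_-/(\bar V\nu_j)\ge-1/\bar V\), as required. For \(j<0\) we use \(|\tau b|\le\bar Vr_n|\nu_j|/(4\nu_-)\), which gives \(|\tau\im\chi_j|\le\bar VW(\nu_j)/(4\nu_-)\). Equation~\eqref{eq:test} then follows from Eq.~\eqref{eq:condB}.

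The image of the rectangle in the \(\mu\) plane is an annular sector whose interior contains no real point. We have shown that no admissible \(V\) has a multiplier on its boundary. For \(V=0\), its interior contains the multiplier \(e^{(-\kappa_s/2-i\omega_s)T}\), and \(p(1)>0\). The multipliers vary continuously along the admissible path \(\lambda V\), \(0\le\lambda\le1\), so both properties persist. This proves Eq.~\eqref{eq:loc}.

\paragraph{Equal linewidths.}
For \(\kappa_1=\kappa_2=\kappa\), the variables \(e^{\kappa t/2}\delta q_n\) obey a Hamiltonian system, and we can argue as in Krein's theory of parametric resonance \cite{yakubovich}. The characteristic polynomial of \(e^{\kappa T/2}\mathbf M\) has the form \((\mu^2-t_1\mu+1)(\mu^2-t_2\mu+1)\), and \(f(\nu)=(2\cos\nu T-t_1)(2\cos\nu T-t_2)\) is real. On the line \(\sigma=-\kappa/2\),
\begin{equation}
1+\bar V\chi_j=\prod_n\frac{\bar\omega_n^2-\nu_j^2}{\omega_n^2-\nu_j^2},
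\end{equation}
which is positive when \(|\nu_j|\notin\mathcal B_1\cup\mathcal B_2\). Choose \(\nu_\pm\) just outside \(\mathcal B_s\). By Eq.~\eqref{eq:bands} and the exclusion test, \(f(0)\) and \(f(\nu_\pm)\) are nonzero for every admissible \(V\).

For \(V=0\) we have \(t_n=2\cos\omega_nT\), so \(f(\nu_-)f(\nu_+)<0\) and \(f(0)>0\). These signs persist along \(\lambda V\). Hence both \(t_n\) are real, one lies in \((-2,2)\), and the other is less than \(2\). There is then a nonreal multiplier of modulus \(e^{-\kappa T/2}\) and no positive real multiplier, which gives Eq.~\eqref{eq:loc}.

\paragraph{Symmetry of periodic states.}
Under either set of conditions, the symmetry assumed for steady states is automatic. Let \(q_n\) be any solution of period \(2T\) with \(s_0+3\beta\max Y^2\le\bar V\). Then \(q_n(t)+q_n(t+T)\) has period \(T\) and solves Eq.~\eqref{eq:lin} with the admissible function
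\begin{equation}
V=s_0+\beta\big[Y(t)^2-Y(t)Y(t+T)+Y(t+T)^2\big].
\end{equation}
Since \(\mu=1\) is not a multiplier, this sum vanishes.

\end{document}
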